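\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb,amsmath,cite}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\vspace{6pt}{\bf #1}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title[Symmetries of constrained CKP and BKP hierarchies]
{The full $W_{1+\infty}$ algebra of additional symmetries of constrained
CKP and BKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known additional symmetries $\partial_k^*$ of the constrained CKP (cCKP)
and constrained BKP (cBKP) hierarchies have order one in the Orlov--Schulman
operator $M$. For $2m$ eigenfunctions that decrease rapidly as $x\to+\infty$,
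we construct symmetries of every order in $M$ and give their actions on the
eigenfunctions, the Lax operator and the wave operator. They extend the
$\partial_k^*$ to a faithful action of the centerless matrix algebra
$W_{1+\infty}(gl_{2m})$. When convolution operators are admitted as
coefficients, the list is complete. It contains every symmetry of any one
nonlinear flow that is a formal power series in the eigenfunctions with
coefficients polynomial in time. The symmetries given by finite formulas in
$\partial$ and $\partial^{-1}$ are exactly the linear combinations of the
$\partial_k^*$ and of twisted currents.
\end{abstract}

\maketitle

PACS. 02.30.Ik.

\section{Introduction}

The Kadomtsev--Petviashvili (KP) hierarchy \cite{Dickey} has many more
symmetries than its commuting flows. The additional symmetries of Orlov and
Schulman \cite{OS} are generated by the products $M^jL^l$, where $L$ is the Lax
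operator and $M$ is conjugate to it. They depend explicitly on the times and
form the centerless algebra $W_{1+\infty}$ \cite{ASvM}. For the $s$-component
hierarchy this is replaced by the matrix algebra $W_{1+\infty}(gl_s)$
\cite{vdL}.

The CKP and BKP sub-hierarchies also have additional symmetries of all orders
in $M$ \cite{He,Tu}. The constrained KP hierarchy behaves differently, because
the Orlov--Schulman flows destroy the shape of its Lax operator. Aratyn,
Nissimov and Pacheva \cite{ANP} repaired the flows of order one in $M$ by adding
finitely many squared eigenfunction terms. Loop algebra symmetries and the
negative Virasoro modes were added in \cite{AGNP}.

Imposing both kinds of reduction gives the constrained CKP (cCKP) hierarchy
\cite{Loris} and the constrained BKP (cBKP) hierarchy \cite{LW}. Their
additional symmetries $\partial_k^*$, $k=1,3,5,\dots$, were found by Tian, He,
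Cheng and Cheng \cite{THCC}. The resulting algebras are called
$W^{cC}_{1+\infty}$ and $W^{cB}_{1+\infty}$ there, but all their generators have
order one in $M$. Later work on the cBKP hierarchy \cite{ST} and on its $c$-$k$
generalization \cite{TLYXC} also concerns Virasoro flows. For the
Sasa--Satsuma equation, which is the first nonlinear cCKP flow, several families
of nonlocal symmetries were constructed in \cite{SD}. As far as we know, no
symmetry of order two or more in $M$ has been given for either hierarchy, and
there is no complete list of symmetries.

We settle both questions for the hierarchies of \cite{THCC}, on the space of
smooth eigenfunctions that decrease rapidly at $+\infty$. No smallness, reality
or spectral condition is imposed. The results are as follows.
\begin{enumerate}
\item The flows $\partial_k^*$ extend to a faithful action of
$W_{1+\infty}(gl_{2m})$, and of a larger algebra $\cW$, by explicit entire
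vector fields (Theorems 3.1, 3.2, 4.1 and 4.2).
\item Every symmetry of a single nonlinear flow, even a formal one, comes from
$\cW$ (Theorems 3.3 and 4.1).
\item The symmetries that are finite expressions in derivatives and iterated
integrals are spanned by the $\partial_k^*$ and by twisted analogues of the
positive currents of \cite{AGNP} (Theorems 3.4 and 4.3).
\end{enumerate}
The third result shows that no finite correction of the kind used in
\cite{ANP,THCC} can produce the higher flows.

The idea is to replace the finite correction by an integral of squared
eigenfunction terms along the orbit of the eigenfunctions under $e^{sL}$. This
integral inverts the differential of a map that linearizes the hierarchy.
Linearization by Volterra dressing operators is classical \cite{ZS}; see also
\cite{BM} for its Hankel operator form. Taflin \cite{Taflin} linearized the KdV
equation by an analytic map. Transporting symmetries through a linearizing map
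is also an old idea, and testing symmetries on exponentials is the symbolic
method, as used in \cite{SW}. Our contribution is the explicit global action,
its identification with the flows of \cite{THCC}, and the two classification
theorems.

Section 2 recalls the two hierarchies and constructs the wave operator.
Section 3 treats the cCKP hierarchy and Section 4 the cBKP hierarchy.
Conclusions are drawn in Section 5.

\section{Background on constrained CKP and BKP hierarchies}

Fix $m\ge1$ and put $u=(q_1,\dots,q_m,r_1,\dots,r_m)^T$. Let $\epsilon=0$ for
the cCKP hierarchy and $\epsilon=1$ for the cBKP hierarchy. Set
\[
G=\begin{pmatrix}0&I_m\\(-1)^\epsilon I_m&0\end{pmatrix},\qquad
(c,c')=c^TGc'.
\]
For vector functions $a,b$ we define the scalar operators
\begin{equation}
\langle a|b\rangle=\sum_{i,j}G_{ij}\,a_i\,\partial^{-1}b_j^{(\epsilon)},\qquad
\{a,b\}=\langle a|b\rangle+\langle b|a\rangle,
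\end{equation}
where $b^{(0)}=b$ and $b^{(1)}=b_x$. Scalar operators act on vectors
componentwise. The Lax operator and the hierarchy are
\begin{equation}\label{hier}
L=\partial+V,\quad V=\langle u|u\rangle,\qquad
u_{t_k}=F_k(u):=(L^k)_+u,\quad k=1,3,5,\dots.
\end{equation}
As formal pseudo-differential operators,
$L^*\partial^\epsilon=-\partial^\epsilon L$. The flow $t_3$ is
$u_{t_3}=u_{xxx}+3(u,u)u_x+3(u,u_x)u$ for $\epsilon=0$, and
$u_{t_3}=u_{xxx}+3(u,u_x)u_x$ for $\epsilon=1$.

We keep an arbitrary finite set of times and put
\[
\Gamma=x+\sum_{k\ge3}kt_k\partial^{k-1},\qquad M=S\Gamma S^{-1},
\]
where $S$ is the wave operator. In this notation the flows of \cite{THCC} are,
for odd $k$,
\begin{gather}
\partial_k^*L=[-(A_{1,k})_-+Y_k,L],\qquad
\partial_k^*u=\big((A_{1,k})_++Y_k+kL^{k-1}\big)u,\label{old}\\
A_{1,k}=ML^k+L^{k-\epsilon}ML^\epsilon,\qquad
Y_k=\sum_{j=0}^{k-2}(-1)^j(2j-k+2)\langle L^{k-2-j}u|L^ju\rangle .\notag
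\end{gather}

We now fix the meaning of $\partial^{-1}$. Let $\cS$ be the Fr\'echet space of
smooth complex functions on $\mathbb R$ for which the seminorms
\[
\|v\|_{x_0,p}=\max_{j\le p}\ \sup_{x\ge x_0}(1+x-x_0)^p|v^{(j)}(x)|,
\qquad x_0\in\mathbb R,\ p\ge2,
\]
are finite. Nothing is required at $-\infty$. The phase space is
$\cE=\cS^{2m}$. On $\cS$ the operator $\partial$ has the two-sided inverse
$\partial^{-1}v=-\int_x^\infty v$.

Let $\cV$ be the space of Volterra operators
$(Kv)(x)=\int_x^\infty K(x,y)v(y)\,dy$ whose kernel is smooth on $y\ge x$ and
has finite seminorms
\[
\|K\|_{x_0,p}=\max_{i+j\le p}\ \sup_{x_0\le x\le y}
(1+y-x_0)^p|\partial_x^i\partial_y^jK(x,y)|.
\]
For $\phi,\psi\in\cS$, the operator $\phi\partial^{-1}\psi$ lies in $\cV$ and has
kernel $-\phi(x)\psi(y)$. Put $(\tau_sv)(x)=v(x+s)$ and
$K_s=\tau_sK\tau_{-s}$. Differentiating under the integral sign gives, for
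$s\ge0$,
\begin{equation}\label{est}
\begin{gathered}
\|K\tilde K\|_{x_0,p}\le C_p\|K\|_{x_0,p}\|\tilde K\|_{x_0,p},\qquad
\|Kv\|_{x_0,p}\le C_p\|K\|_{x_0,p}\|v\|_{x_0,p},\\
\|K_s\|_{x_0,p}\le\frac{\|K\|_{x_0,p+2}}{(1+s)^2},\qquad
\|\tau_sv\|_{x_0,p}\le\frac{\|v\|_{x_0,p+2}}{(1+s)^2}.
\end{gathered}
\end{equation}
The commutator $[\partial,K]=\frac{d}{ds}K_s|_{s=0}$ has kernel $K_x+K_y$.
Since kernels decay along the diagonal direction,
\begin{equation}\label{inj}
K\in\cV\ \text{ and }\ [\partial,K]=0\quad\Longrightarrow\quad K=0 .
\end{equation}

Let $\cD$ be the algebra of differential operators with coefficients in
$\mathbb C[x]+\cS$. Integration by parts shows that $\cD\oplus\cV$ is an algebra.
We denote its two projections by $+$ and $-$. The expansion
$K\mapsto\sum_{j\ge0}(-1)^{j+1}(\partial_y^jK)(x,x)\partial^{-j-1}$ is a
homomorphism to formal pseudo-differential operators, and it respects these
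projections. Hence \eqref{hier} and \eqref{old} keep their usual meaning. This
homomorphism is not injective, so the identities that we need in $\cV$ will be
proved for the operators themselves.

A map $H$ from $\cE$ to a Fr\'echet space is called \emph{entire} if
$H(u)=\sum_nH_n(u,\dots,u)$, with symmetric multilinear $H_n$ that satisfy the
following bound. For every continuous seminorm $|\cdot|$ of the target there is
a continuous seminorm $\|\cdot\|$ of $\cE$ such that
$|H_n(v_1,\dots,v_n)|\le b_n\prod_i\|v_i\|$ with $b_n^{1/n}\to0$. Entire maps are
closed under continuous multilinear operations and under differentiation along
entire vector fields. We write $H'(u)$ for the differential.

We shall use the following observation twice. If $P_u$ and $Q_u$ are entire
families of operators with $P_0=Q_0=1$, then
\begin{equation}\label{lr}
P_uQ_u=1\ \text{ for all }u\quad\Longrightarrow\quad Q_uP_u=1\ \text{ for all }u.
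\end{equation}
Indeed, after replacing $u$ by $\zeta u$ this is true for formal power series in
$\zeta$, and the series converge for all $\zeta$.

\head{Lemma 2.1.} The series
\begin{equation}\label{S}
\begin{aligned}
S&=1+\sum_{n\ge1}\int_{0\le s_1\le\dots\le s_n}V_{s_1}\cdots V_{s_n}\,ds,\\
S^{-1}&=1+\sum_{n\ge1}(-1)^n\int_{0\le s_1\le\dots\le s_n}V_{s_n}\cdots V_{s_1}\,ds
\end{aligned}
\end{equation}
define mutually inverse entire maps $\cE\to1+\cV$, and $LS=S\partial$.

Proof. By \eqref{est}, the $n$-th term of either series is bounded by
$(C_p\|V\|_{x_0,p+2})^n/n!$. The same argument bounds the polarized terms, so
both series are entire. Denote the second one by $\tilde S$. Then
\[
S_s=1+\int_s^\infty V_\sigma S_\sigma\,d\sigma,\qquad
\tilde S_s=1-\int_s^\infty\tilde S_\sigma V_\sigma\,d\sigma .
\]
Thus $[\partial,S]=-VS$, which says $LS=S\partial$, and
$[\partial,\tilde S]=\tilde SV$. It follows that $\tilde SS$ commutes with
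$\partial$. So $\tilde SS=1$ by \eqref{inj}, and $S\tilde S=1$ by \eqref{lr}.
\done

\vspace{6pt}

This $S$ is our wave operator. Define the undressed eigenfunction and the group
generated by $L$ as
\begin{equation}
\Theta(u)=S^{-1}u=u+O(u^3),\qquad e^{sL}=S\tau_sS^{-1}.
\end{equation}

\head{Lemma 2.2.} Suppose that $w\in\cE$ and $X\in\cV$ satisfy $\{w,u\}=[X,L]$.
Then
\[
S'(u)w=XS,\qquad\Theta'(u)w=S^{-1}(w-Xu).
\]

Proof. We have $L'(u)w=\{w,u\}$. Differentiating $LS=S\partial$ shows that
$\tilde X=(S'(u)w)S^{-1}$ also satisfies $[\tilde X,L]=\{w,u\}$. Hence
$S^{-1}(\tilde X-X)S$ commutes with $\partial$, and $\tilde X=X$ by \eqref{inj}.
The second formula follows from the first. \done

\vspace{6pt}

Next we describe the algebra that will act. Let $\mu$ be a $2m\times2m$ matrix
of tempered distributions with support bounded below. It acts on $\cE$ by
$(\mu v)(x)=\int\mu(s)v(x+s)\,ds$. Let $\cC$ be the algebra of these convolution
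operators. It contains $E\partial^l$ for all $E\in gl_{2m}$ and $l\in\mathbb Z$,
and $[\cC,x]\subset\cC$. Therefore
\begin{equation}
\cW=\bigoplus_{j\ge0}\Gamma^j\,\cC
\end{equation}
is an associative algebra. The operators $E\Gamma^j\partial^l$ span a subalgebra,
whose Lie algebra is the centerless $W_{1+\infty}(gl_{2m})$. Every $T\in\cW$
satisfies
\begin{equation}\label{Tt}
\partial T/\partial t_k=[\partial^k,T],\qquad k\ge3.
\end{equation}

\head{Lemma 2.3.} The functions $e_\lambda=e^{\lambda x}$, $\re\lambda<0$, span a
dense subspace of $\cS$. If $T$ is a continuous operator on $\cE$ and
$(\ad\partial)^dT=0$, then $T\in\bigoplus_{j<d}x^j\cC$.

Proof. A continuous functional on $\cS$ is a tempered distribution with support
bounded below. It vanishes if its Laplace transform does, and density follows.
If $[\partial,T]=0$, then $T$ agrees on exponentials with the convolution
operator given by the functional $v\mapsto(Tv)(0)$. So $T\in\cC$. In general,
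subtract $x^{d-1}(\ad\partial)^{d-1}T/(d-1)!$ from $T$ and use induction on $d$.
\done

\head{Definition 2.1.} Let $k\ge3$ be odd. A \emph{symmetry} of the flow $t_k$
is a formal series $W=\sum_{n\ge0}W_n(u,\dots,u)$ that satisfies
\begin{equation}\label{sym}
\partial W/\partial t_k+W'(u)F_k(u)=F_k'(u)W
\end{equation}
in each degree. Here each $W_n:\cE^n\to\cE$ is a continuous symmetric
multilinear map, polynomial in $t_k$. A symmetry is \emph{finite} if it is
obtained from the components of $u$ by finitely many sums, products,
applications of $\partial$ and $\partial^{-1}$, and multiplications by
polynomials in $x$ and the times.

\vspace{6pt}

The maps $W_n$ may be nonlocal and may depend on $x$ in any way. The flows
\eqref{old} are finite, because the equation $[\partial,S]=-VS$ gives the
coefficients of the expansion of $S$ recursively as iterated integrals.

Finally, for a matrix Laurent polynomial $h(\lambda)$ define $h^\dagger$ by
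$(h^\dagger(\lambda)c,c')=(c,h(-\lambda)c')$. The twisted current algebra is
\begin{equation}
\mathfrak c=\{h(\partial):\ h\in gl_{2m}[\lambda],\ h^\dagger=-h\}\subset\cW.
\end{equation}
Its constant part is $so(2m)$ for $\epsilon=0$ and $sp(2m)$ for $\epsilon=1$.

\section{Additional symmetries of constrained CKP hierarchy}

In this section $\epsilon=0$. We begin with operator versions of Lemmas 3.4 and
3.1 of \cite{THCC}.

\head{Lemma 3.1.} For $a,b\in\cE$, $X=\{a,b\}$ and $k\ge1$,
\begin{align}
[X,L]&=\{Xu,u\}-\{La,b\}-\{a,Lb\},\label{comm}\\
(L^k)_-&=\sum_{j=0}^{k-1}(-1)^j\langle L^{k-1-j}u|L^ju\rangle.\label{neg}
\end{align}

Proof. For a sum $X=\sum_i\phi_i\partial^{-1}\psi_i$ put
$X^*=-\sum_i\psi_i\partial^{-1}\phi_i$. Let $P=\phi\partial^{-1}\psi$. The
identity $\partial^{-1}w_x\partial^{-1}=w\partial^{-1}-\partial^{-1}w$ holds on
$\cS$ for $w\in\cS$, and it gives
\[
PX=\sum_iP(\phi_i)\,\partial^{-1}\psi_i+\phi\,\partial^{-1}X^*(\psi).
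\]
For $X=\{a,b\}$ we have $X^*=-X$, because $G$ is symmetric. Hence, for
$P=\langle\tilde a|\tilde b\rangle$,
\begin{equation}\label{prod}
P\{a,b\}=\langle Pa|b\rangle+\langle Pb|a\rangle
-\langle\tilde a\,|\,\{a,b\}\tilde b\rangle .
\end{equation}
Since $V=\frac12\{u,u\}$, this yields
\[
XV=\langle Xu|u\rangle-\langle a|Vb\rangle-\langle b|Va\rangle,\qquad
VX=\langle Va|b\rangle+\langle Vb|a\rangle-\langle u|Xu\rangle.
\]
Together with $[\partial,X]=\{a_x,b\}+\{a,b_x\}$, these prove \eqref{comm}.

Modulo $\cD$, equation \eqref{prod} gives
$PL\equiv\langle Pu|u\rangle-\langle\tilde a|L\tilde b\rangle$. Also
$BL\equiv\langle Bu|u\rangle$ for $B\in\cD$. So \eqref{neg} follows by induction
from $L^{k+1}=((L^k)_++(L^k)_-)L$. \done

\vspace{6pt}

The next lemma is the main step of the construction. For $g\in\cE$ put
\begin{equation}\label{Z}
Z[g]=\int_0^\infty\{S\tau_sg,\,S\tau_s\Theta(u)\}\,ds,\qquad R_ug=Sg+Z[g]u .
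\end{equation}
By \eqref{est} the integral converges in $\cV$. It is entire in $u$, and it is
linear and continuous in $g$.

\head{Lemma 3.2.} We have $\{R_ug,u\}=[Z[g],L]$. Moreover, $\Theta'(u)$ is
invertible for every $u\in\cE$, with inverse $R_u$.

Proof. Put $a_s=S\tau_sg$ and $b_s=S\tau_s\Theta(u)$. Then $\partial_sa_s=La_s$
and $\partial_sb_s=Lb_s$, with $a_0=Sg$ and $b_0=u$. Integrating \eqref{comm}
gives
\[
[Z[g],L]=\{Z[g]u,u\}-\int_0^\infty\partial_s\{a_s,b_s\}\,ds=\{Z[g]u+Sg,u\}.
\]
By Lemma 2.2, $\Theta'(u)R_ug=S^{-1}(R_ug-Z[g]u)=g$. Then \eqref{lr} gives
$R_u\Theta'(u)=1$. \done

\vspace{6pt}

For $T\in\cW$ we now define a flow by $\partial_Tu=R_uT\Theta(u)$. With
$\hat T=STS^{-1}$ this reads
\begin{equation}\label{flow}
\partial_Tu=\hat Tu+Z_Tu,\qquad
Z_T=\int_0^\infty\{e^{sL}\hat Tu,\,e^{sL}u\}\,ds .
\end{equation}
For $T=E\Gamma^j\partial^l$ we have $\hat T=EM^jL^l$. The flow acts on a function
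$H$ of $u$ by $\partial_TH=H'(u)\partial_Tu$. By Lemma 3.2, it is the unique
vector field such that
\begin{equation}\label{lin}
\partial_T\Theta=T\Theta .
\end{equation}

\head{Lemma 3.3.} If $T=E\partial^l\in\mathfrak c$, then
\begin{equation}\label{cur}
Z_T=-\frac12\sum_{j=0}^{l-1}(-1)^j\{EL^{l-1-j}u,L^ju\}.
\end{equation}
In particular $\partial_T$ is finite. For $T=\partial^k$ with $k$ odd,
$\partial_Tu=F_k(u)$.

Proof. The condition on $E$ is $(Ec,c')=-(-1)^l(c,Ec')$. It implies
$\{Ea,b\}=-(-1)^l\{Eb,a\}$. Put $u_j=e^{sL}L^ju$, so that
$\partial_su_j=u_{j+1}$. For $l\ge1$,
\[
\partial_s\sum_{j=0}^{l-1}(-1)^j\{Eu_{l-1-j},u_j\}
=\{Eu_l,u_0\}-(-1)^l\{Eu_0,u_l\}=2\{Eu_l,u_0\}.
\]
For $l=0$ we have $\{Eu_0,u_0\}=0$. Integration over $s$ gives \eqref{cur}. If
$E=1$ and $l=k$ is odd, then \eqref{cur} equals $-(L^k)_-$ by \eqref{neg}. Hence
$\partial_Tu=(L^k)_+u$. \done

\head{Theorem 3.1.} For every $T\in\cW$, the flow \eqref{flow} is an entire
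vector field on $\cE$ and is polynomial in the times. It has the following
properties.
\begin{enumerate}
\item It acts on the Lax operator and the wave operator by
$\partial_TL=[Z_T,L]$ and $\partial_TS=Z_TS$.
\item It is a symmetry of all the flows $t_3,t_5,\dots$ of the cCKP hierarchy.
\item $[\partial_T,\partial_{\tilde T}]=\partial_{[\tilde T,T]}$, and
$\partial_T\ne0$ for $T\ne0$.
\end{enumerate}
Thus $T\mapsto-\partial_T$ is a faithful action of the Lie algebra $\cW$, and in
particular of $W_{1+\infty}(gl_{2m})$.

Proof. The vector field is entire by Lemma 2.1 and \eqref{Z}. Part (1) follows
from Lemmas 3.2 and 2.2.

Let $D_k=\partial/\partial t_k+\partial_{\partial^k}$. By Lemma 3.3 this is the
total derivative along the flow $t_k$. Equations \eqref{lin} and \eqref{Tt} give
\[
[D_k,\partial_T]\Theta
=\big(\partial T/\partial t_k+T\partial^k-\partial^kT\big)\Theta=0,\qquad
[\partial_T,\partial_{\tilde T}]\Theta=(\tilde TT-T\tilde T)\Theta .
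\]
Since $\Theta'(u)$ is injective, the first identity is \eqref{sym} and the
second is the commutation relation. Finally, the linear part of $\partial_Tu$ is
$Tu$, so the action is faithful. \done

\vspace{6pt}

We now locate the flows of \cite{THCC} in this algebra.

\head{Theorem 3.2.} For odd $k\ge1$ put $T_k=2\partial^k\Gamma$. Then
$\partial_k^*=\partial_{T_k}$ and $Z_{T_k}=-(A_{1,k})_-+Y_k$. Consequently
\begin{equation}\label{witt}
[\partial_k^*,\partial_l^*]=2(l-k)\,\partial^*_{k+l-1}.
\end{equation}

Proof. Write $A=A_{1,k}=SA_0S^{-1}$, where
$A_0=\Gamma\partial^k+\partial^k\Gamma$. We first compute with formal
expansions. From $LS=S\partial$ and $L^*=-L$ we see that $S^*S$ commutes with
$\partial$, so its coefficients are constant. Since $S^*S-1$ has coefficients in
$\cS$, we get $S^*S=1$. As $A_0^*=-A_0$, it follows that $A_+^*=-A_+$.

For $B\in\cD$, integration by parts gives the operator identity
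\begin{equation}\label{B}
[B,\phi\partial^{-1}\psi]_-=B(\phi)\partial^{-1}\psi-\phi\partial^{-1}B^*(\psi).
\end{equation}
Hence $[A_+,L]_-=\{A_+u,u\}$. Moreover $[A,L]=-2L^k$ and $[A_-,L]\in\cV$.
Therefore
\begin{equation}\label{AL}
[-A_-,L]=\{A_+u,u\}+2(L^k)_- .
\end{equation}

The numbers $\gamma_j=(-1)^j(2j-k+2)$ satisfy $\gamma_{k-2-j}=\gamma_j$. So
$Y_k=\frac12\sum_j\gamma_j\{L^{k-2-j}u,L^ju\}$. Put
$Q_j=\{L^{k-1-j}u,L^ju\}$. We have $\gamma_j+\gamma_{j-1}=2(-1)^j$ and
$\gamma_0=\gamma_{k-2}=2-k$. Using \eqref{neg}, we obtain
\[
\sum_{j=0}^{k-2}\gamma_j(Q_j+Q_{j+1})
=2\sum_{j=0}^{k-1}(-1)^jQ_j-2kQ_0=4(L^k)_--2kQ_0 .
\]
By \eqref{comm},
\begin{equation}\label{YL}
[Y_k,L]=\{Y_ku+kL^{k-1}u,u\}-2(L^k)_- .
\end{equation}
This also holds for $k=1$, where $Y_1=0$.

Adding \eqref{AL} and \eqref{YL} gives $\{\partial_k^*u,u\}=[X,L]$ with
$X=-A_-+Y_k$. Lemma 2.2 now yields $\partial_k^*S=XS$ and
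\[
\partial_k^*\Theta=S^{-1}(A+kL^{k-1})u=(A_0+k\partial^{k-1})\Theta=T_k\Theta .
\]
So $\partial_k^*=\partial_{T_k}$ by \eqref{lin}, and $Z_{T_k}=X$ by
Theorem 3.1(1). Equation \eqref{witt} follows from
$[T_l,T_k]=2(l-k)T_{k+l-1}$. \done

\head{Remark 3.1.} Equation \eqref{witt} identifies $W^{cC}_{1+\infty}$ as half
of the Witt algebra. Theorem 3.1 supplies the generators $2\partial^k\Gamma$ with
even or negative $k$, and those of higher order. For example,
\[
\partial_{\Gamma^2}u=M^2u+\int_0^\infty\{e^{sL}M^2u,\,e^{sL}u\}\,u\,ds .
\]

To show that there are no other symmetries, we first solve the corresponding
problem for the linear equation.

\head{Lemma 3.4.} Let $k\ge3$. Let $U:\cE^n\to\cE$ be continuous, multilinear
and polynomial in $t$, and suppose that
\begin{equation}\label{lowest}
\partial_tU(v_1,\dots,v_n)+\sum_{i=1}^nU(v_1,\dots,\partial^kv_i,\dots,v_n)
=\partial^kU(v_1,\dots,v_n).
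\end{equation}
If $n\ne1$, then $U=0$. If $n=1$, then $U=\sum_j(x+kt\partial^{k-1})^j\mu_j$,
a finite sum with $\mu_j\in\cC$.

Proof. Let the degree of $U$ in $t$ be less than $d$. Fix vectors $c_i$ and put
\[
w=U(c_1e_{\lambda_1},\dots,c_ne_{\lambda_n}),\qquad\sigma=\sum_i\lambda_i^k.
\]
Then $w$ is holomorphic on $\Omega=\{\re\lambda_i<0\text{ for all }i\}$.
Equation \eqref{lowest} reads $\partial_tw=(\partial^k-\sigma)w$, so
$(\partial^k-\sigma)^dw=0$. If $n=0$, then $w$ is a polynomial in $x$ that lies
in $\cE$, hence $w=0$.

Let $n\ge1$ and fix $t$. For $\sigma\ne0$ we can write
\[
w=\sum_{\nu^k=\sigma}P(\lambda,\nu;x)\,e^{\nu x},
\]
where $P$ is a polynomial in $x$ of degree less than $d$. Its coefficients are
obtained from the derivatives of $w$ at $x=0$ by inverting a confluent
Vandermonde matrix. They are therefore holomorphic on the covering
\[
\Sigma=\{(\lambda,\nu):\ \lambda\in\Omega,\ \nu^k=\sigma(\lambda)\ne0\}.
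\]
Since $w\in\cE$, we have $P=0$ wherever $\re\nu>0$. Thus $P$ vanishes on every
connected component of $\Sigma$ that meets the set $\re\nu>0$.

Suppose that $n\ge2$. The map $\lambda\mapsto\lambda^k$ sends the open left
half-plane onto $\mathbb C\setminus\{0\}$. So $\sigma$ has a zero in $\Omega$,
and its gradient does not vanish there. A small loop around the hypersurface
$\sigma=0$ permutes the $k$ roots $\nu$ cyclically. Since
$\Omega\setminus\{\sigma=0\}$ is connected, so is $\Sigma$. As $k\ge3$, some root
has positive real part. Hence $w=0$, and $U=0$ by Lemma 2.3.

Suppose that $n=1$. The components of $\Sigma$ are $\nu=\omega\lambda_1$ with
$\omega^k=1$. Each component with $\omega\ne1$ meets the set $\re\nu>0$. Hence
$(\partial-\lambda_1)^dw=0$. This says that $(\ad\partial)^dU$ vanishes on
exponentials. By Lemma 2.3, $U|_{t=0}=\sum_jx^j\mu_j$. A polynomial solution of
$\partial_tU=[\partial^k,U]$ is determined by its value at $t=0$, which gives the
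stated form. \done

\head{Theorem 3.3.} Let $k\ge3$ be odd. Every symmetry of the single flow $t_k$
of the cCKP hierarchy equals $\partial_T$ for a unique $T\in\cW$, with the other
times set to zero. In particular, it converges on all of $\cE$ and extends to a
symmetry of the whole hierarchy.

Proof. We have $F_k(u)=\partial^ku+O(u^3)$. So the lowest nonzero term $W_n$ of a
nonzero symmetry $W$ satisfies \eqref{lowest}. By Lemma 3.4, $n=1$ and
$W_1=T\in\cW$. The symmetry $W-\partial_Tu$ has no term of degree $0$ or $1$, so
it vanishes by the same argument. \done

\vspace{6pt}

It remains to decide which of these symmetries are finite. Two obstructions
occur. The first is visible in the cubic term.

\head{Lemma 3.5.} Let $T=\sum_{j=0}^dx^jh_j(\partial)$, where the $h_j$ are
matrix Laurent polynomials and $h_d\ne0$. Suppose that $\partial_Tu$ is finite.
Then $d\le1$. If $d=1$, then $h_1$ is scalar and odd. If $d=0$, then
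$h_0^\dagger=-h_0$.

Proof. The cubic term of $\Theta$ is $-\int_0^\infty V_su\,ds$. Let $\vartheta$
be its polarization, summed over the six orderings of the arguments. On
$v_i=c_ie_{\lambda_i}$ it equals
\begin{equation}\label{theta}
\vartheta(v_1,v_2,v_3)=\sum_{(i,j,l)}
\frac{(c_i,c_j)\,c_l}{(\lambda_i+\lambda_j)(\lambda_j+\lambda_l)}\,
e_{\lambda_1+\lambda_2+\lambda_3},
\end{equation}
where $(i,j,l)$ runs over the permutations of $(1,2,3)$. By \eqref{lin}, the
polarized cubic term of $\partial_Tu$ is
\begin{equation}\label{cubic}
T\vartheta(v_1,v_2,v_3)-\vartheta(Tv_1,v_2,v_3)
-\vartheta(v_1,Tv_2,v_3)-\vartheta(v_1,v_2,Tv_3).
\end{equation}
Since $x^je_\lambda=\partial_\lambda^je_\lambda$, the value of \eqref{cubic} at
$x=0$ is a rational function of the $\lambda_i$. Put
\[
\xi=\lambda_1+\lambda_2,\qquad\eta=\lambda_2+\lambda_3,\qquad\lambda=-\lambda_2,
\]
and expand this function at $\xi=\eta=0$ for fixed $\lambda\ne0$.

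In a finite expression, each denominator is the sum of the frequencies of a
subexpression to which $\partial^{-1}$ is applied. Within one monomial, any two
subexpressions are nested or disjoint. So $\xi$ and $\eta$ cannot both occur in
the denominator of one monomial. Hence the coefficient of $\xi^{-i}\eta^{-j}$ in
\eqref{cubic} must vanish for all $i,j\ge1$.

Only the orderings $(1,2,3)$ and $(3,2,1)$ in \eqref{theta} contribute to these
coefficients. Both have the denominator $\xi\eta$. We examine the terms of
lowest total degree, which is $-d-2$. They arise when $\partial_{\lambda_1}^d$,
$\partial_{\lambda_2}^d$ or $\partial_{\lambda_3}^d$ falls entirely on
$1/(\xi\eta)$. These operators act there as $\partial_\xi^d$,
$(\partial_\xi+\partial_\eta)^d$ and $\partial_\eta^d$. When $d=0$, the first
term of \eqref{cubic} contributes as well. Take $c_1=c_3=c$, and evaluate $h_d$
and $h_d^\dagger$ at $\lambda$.

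If $d\ge2$, only $Tv_2$ contributes to $\xi^{-d}\eta^{-2}$. Its coefficient is a
nonzero multiple of $(h_d^\dagger c,c_2)\,c$. So $h_d=0$, a contradiction.

If $d=1$, the terms with $Tv_1$ and $Tv_2$ contribute to $\xi^{-2}\eta^{-1}$.
They give
\[
\big((h_1+2h_1^\dagger)c,c_2\big)\,c+(c,c_2)\,h_1c=0 .
\]
Thus every $c$ is an eigenvector of $h_1$, so $h_1$ is scalar. The equation then
becomes $h_1(\lambda)+h_1(-\lambda)=0$.

If $d=0$, the coefficient of $\xi^{-1}\eta^{-1}$ is
$-2\big((h_0+h_0^\dagger)c,c_2\big)c$. So $h_0^\dagger=-h_0$. \done

\head{Lemma 3.6.} Let $T=h(\partial)$, where $h$ is a matrix Laurent polynomial
with a pole at $0$. Then $\partial_Tu$ has a nonzero term of degree $2n+1$ for
every $n\ge1$. In particular it is not finite.

Proof. Choose a standard basis vector $c_1$ such that $hc_1$ has a pole. Choose
$c_2$ with $(c_1,c_2)=1$ and $(c_2,c_2)=0$, and note that $(c_1,c_1)=0$. Take
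\[
u=y_1c_1e_\alpha+y_2c_2e_\beta,\qquad\kappa=\alpha+\beta,
\]
with constants $y_1,y_2$. Then $V_s=e^{\kappa s}V$, and
$Ve_z=y_1y_2\,\rho(z)e_{z+\kappa}$, where
\begin{equation}\label{rho}
\rho(z)=\frac{2z+\kappa}{(z+\alpha)(z+\beta)} .
\end{equation}
By \eqref{S}, $S^{-1}=\exp(V/\kappa)$. So the coefficient of $y_1^{n+1}y_2^n$ in
$T\Theta(u)$, at $x=0$, is
\begin{equation}\label{top}
\frac{1}{n!\,\kappa^n}\prod_{i=0}^{n-1}\rho(\alpha+i\kappa)\;
h(\alpha+n\kappa)\,c_1 .
\end{equation}

Write $W=\partial_Tu$ and use subscripts for homogeneous parts. Equation
\eqref{lin} gives
\begin{equation}\label{rec}
W_{2n+1}=T\Theta_{2n+1}-\sum_{j=1}^n\Theta_{2j+1}'(u)\,W_{2n+1-2j}.
\end{equation}
On exponentials, \eqref{S} shows that every denominator of $\Theta_{2j+1}$ is a
sum of an even number of its $2j+1$ frequencies. By induction, every denominator
of $W_{2i+1}$ is a sum over a nonempty subset of its frequencies. Hence the sum
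over $j$ in \eqref{rec} involves only proper subsets of the $2n+1$ frequencies.
For the coefficient of $y_1^{n+1}y_2^n$, its denominators are the forms
$i\alpha+j\beta$ with
\[
0\le i\le n+1,\qquad0\le j\le n,\qquad(i,j)\ne(0,0),\ (n+1,n).
\]

Continue these rational functions to the point $(\alpha,\beta)=(n,-n-1)$. None
of the listed forms vanishes there, because $n$ and $n+1$ are coprime. At this
point $\kappa=-1$ and $\alpha+n\kappa=0$. The values $\rho(1),\dots,\rho(n)$ are
finite and nonzero. So \eqref{top} has a pole at this point, and the other terms
of \eqref{rec} do not. Therefore $W_{2n+1}\ne0$. \done

\head{Theorem 3.4.} Let $k\ge3$ be odd. A symmetry of the flow $t_k$ of the cCKP
hierarchy is finite if and only if it equals $\partial_T$ with $T$ in the Lie
algebra
\begin{equation}\label{g}
\mathfrak g=\operatorname{span}\{T_1,T_3,T_5,\dots\}\ltimes\mathfrak c .
\end{equation}

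Proof. These flows are finite by Theorem 3.2 and Lemma 3.3. Conversely, a finite
symmetry equals some $\partial_T$ by Theorem 3.3. It suffices to determine $T$ at
$t_k=0$. As $T$ is the linear part of a finite expression, it is built from
constant matrices, $x$ and $\partial^{\pm1}$. The relation
$[\partial^l,x]=l\partial^{l-1}$ brings it to the form in Lemma 3.5. So
$T=xh_1(\partial)+h_0(\partial)$, where $h_1$ is scalar and odd, possibly zero.

The commutator of two finite vector fields is finite, and
$\partial_\partial u=u_x$. Hence the flow of $[\partial,T]=h_1(\partial)$ is
finite, and $h_1$ is a polynomial by Lemma 3.6. After subtracting a combination
of the $T_l$, we may assume that $h_1=0$. Then $h_0^\dagger=-h_0$ by Lemma 3.5,
and $h_0$ is a polynomial by Lemma 3.6. So $T\in\mathfrak c$. \done

\section{Additional symmetries of constrained BKP hierarchy}

Now let $\epsilon=1$. Section 2 applies to both hierarchies. The proofs of
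Section 3 used the value of $\epsilon$ in only four places:
\begin{enumerate}
\item the product rule \eqref{prod};
\item the properties of $A_{1,k}$ in the proof of Theorem 3.2;
\item the cubic term \eqref{theta};
\item the function \eqref{rho}.
\end{enumerate}
We treat them in this order.

\head{Lemma 4.1.} For $X=\{a,b\}$ and $\psi\in\cS$ we have
$X^*(\psi_x)=-(X\psi)_x$. Consequently \eqref{prod} holds for the cBKP hierarchy.

Proof. Since $G$ is skew-symmetric, it is enough to consider
$X=\phi\partial^{-1}\chi_x-\chi\partial^{-1}\phi_x$. Put
$I=\partial^{-1}(\chi_x\psi)$ and $J=\partial^{-1}(\phi_x\psi)$. Then
$X\psi=\phi I-\chi J$, and
\begin{align*}
X^*(\psi_x)&=-\chi_x\partial^{-1}(\phi\psi_x)+\phi_x\partial^{-1}(\chi\psi_x)\\
&=-\chi_x(\phi\psi-J)+\phi_x(\chi\psi-I)=-(\phi I-\chi J)_x .
\end{align*}
Applying this with $\psi=\tilde b_j$ in the formula for $PX$ from the proof of
Lemma 3.1 gives \eqref{prod}. \done

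\head{Theorem 4.1.} Define $\partial_T$ by \eqref{flow}, with $\epsilon=1$. Then
Theorems 3.1 and 3.3 hold for the cBKP hierarchy. Thus $\cW$, and with it
$W_{1+\infty}(gl_{2m})$, acts faithfully by entire symmetries, and these exhaust
the symmetries of each flow $t_k$ with $k\ge3$.

Proof. By Lemma 4.1, the proofs of Lemmas 3.1--3.3 and Theorem 3.1 apply without
change. Lemma 3.4 concerns only the linear equation. Since
$F_k(u)=\partial^ku+O(u^3)$ still holds, so does Theorem 3.3. \done

\head{Lemma 4.2.} For odd $k$ and $A=ML^k+L^{k-1}ML$ we have
$A_+^*\partial=-\partial A_+$.

Proof. We compute with formal expansions. From $LS=S\partial$ and
$L^*\partial=-\partial L$ we see that $\partial^{-1}S^*\partial S$ commutes with
$\partial$. It differs from $1$ by an operator with coefficients in $\cS$, so
$S^*\partial S=\partial$. We have $A=SA_0S^{-1}$ with
$A_0=\Gamma\partial^k+\partial^{k-1}\Gamma\partial$, and
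$A_0^*\partial=-\partial A_0$. Therefore $A^*\partial=-\partial A$.

This means that $A\partial^{-1}$ is self-adjoint, so its residue vanishes. Hence
$A_+=B\partial$, where $B=(A\partial^{-1})_+$ is self-adjoint. It follows that
$A_+^*\partial=-\partial B\partial=-\partial A_+$. \done

\head{Theorem 4.2.} For odd $k\ge1$ put $T_k=2\partial^k\Gamma-\partial^{k-1}$.
Then the cBKP flows \eqref{old} satisfy $\partial_k^*=\partial_{T_k}$,
$Z_{T_k}=-(A_{1,k})_-+Y_k$, and the relations \eqref{witt}.

Proof. Lemma 4.2 and \eqref{B} give $[A_+,L]_-=\{A_+u,u\}$. Again
$[A,L]=-2L^k$, so \eqref{AL} holds. Equation \eqref{YL} depends only on
Lemma 3.1. As in Theorem 3.2, we obtain the formula for $Z_{T_k}$ and
\[
\partial_k^*\Theta=(A_0+k\partial^{k-1})\Theta=T_k\Theta .
\]
Finally, $T_k=2\partial^k(\Gamma-\frac12\partial^{-1})$ and
$[\partial,\Gamma-\frac12\partial^{-1}]=1$. So the $T_k$ have the same
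commutators as before. \done

\head{Remark 4.1.} In \cite[Theorem 4.1]{THCC} the term $(A_{1,k})_+(q_i)$ is
printed with a minus sign. The calculation above shows that the sign is plus, as
it is for $r_i$. We have used the corrected sign in \eqref{old}.

\head{Theorem 4.3.} Let $k\ge3$ be odd. A symmetry of the flow $t_k$ of the cBKP
hierarchy is finite if and only if it equals $\partial_T$ with $T\in\mathfrak g$.
Here $\mathfrak g$ is given by \eqref{g}, with the $T_l$ of Theorem 4.2 and with
$\mathfrak c$ defined by the skew form.

Proof. The term $(i,j,l)$ of \eqref{theta} acquires the factor $\lambda_j$. The
two orderings used in Lemma 3.5 are therefore both multiplied by
$\lambda_2=-\lambda\ne0$. A derivative that falls on this factor does not
contribute to the terms of total degree $-d-2$. So Lemma 3.5 remains valid.

In Lemma 3.6 we now have $(c_2,c_1)=-1$, and \eqref{rho} becomes
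\[
\rho(z)=\frac{\beta}{z+\beta}-\frac{\alpha}{z+\alpha}
=\frac{(\beta-\alpha)z}{(z+\alpha)(z+\beta)} .
\]
At $(\alpha,\beta)=(n,-n-1)$ this is finite and nonzero for $z=1,\dots,n$. So
Lemma 3.6 remains valid too. The proof of Theorem 3.4 now applies. \done

\section{Conclusions and Discussions}

On eigenfunctions that decrease rapidly at $+\infty$, the symmetry algebra of
the cCKP and cBKP hierarchies is $\cW$, acting by \eqref{flow}. The same is true
of each of their nonlinear flows taken separately, including the Sasa--Satsuma
system. The algebras of \cite{THCC} fit into the chain
\[
\operatorname{span}\{T_1,T_3,\dots\}\ \subset\ \mathfrak g\ \subset\
W_{1+\infty}(gl_{2m})\ \subset\ \cW ,
\]
and $\mathfrak g$ consists exactly of the finite symmetries. The two hierarchies
have the same algebra $\cW$. They differ in the position of $\mathfrak g$ inside
it, through the form $G$ and the term $-\partial^{k-1}$ in $T_k$.

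The boundary condition is part of these results. It fixes the integration
constants and makes the integral in \eqref{flow} converge. We make no claim for
periodic or general formal solutions, nor about integrating the vector fields
$\partial_T$ for all values of the flow parameter. Like \cite{THCC}, we have
considered only the constraint on $L$ itself. For constraints on $(L^n)_-$ with
$n>1$, such as those in \cite{CCW}, it remains to be seen whether symmetries of
higher order in $M$ exist.

\begin{thebibliography}{99}

\bibitem{Dickey} L. A. Dickey, Soliton Equations and Hamiltonian Systems, 2nd
ed., World Scientific, 2003.

\bibitem{OS} A. Yu. Orlov, E. I. Schulman, Additional symmetries for integrable
equations and conformal algebra representation, Lett. Math. Phys. 12 (1986),
171--179.

\bibitem{ASvM} M. Adler, T. Shiota, P. van Moerbeke, A Lax representation for
the vertex operator and the central extension, Comm. Math. Phys. 171 (1995),
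547--588.

\bibitem{vdL} J. van de Leur, The $W_{1+\infty}(gl_s)$-symmetries of the
$s$-component KP hierarchy, arXiv:hep-th/9411069.

\bibitem{He} J. S. He, K. L. Tian, A. Foerster, W. X. Ma, Additional symmetries
and string equation of the CKP hierarchy, Lett. Math. Phys. 81 (2007), 119--134.

\bibitem{Tu} M. H. Tu, On the BKP hierarchy: additional symmetries, Fay identity
and Adler--Shiota--van Moerbeke formula, Lett. Math. Phys. 81 (2007), 93--105.

\bibitem{ANP} H. Aratyn, E. Nissimov, S. Pacheva, Virasoro symmetry of
constrained KP hierarchies, Phys. Lett. A 228 (1997), 164--175.

\bibitem{AGNP} H. Aratyn, J. F. Gomes, E. Nissimov, S. Pacheva, Loop-algebra and
Virasoro symmetries of integrable hierarchies of KP type, arXiv:nlin/0004040.

\bibitem{Loris} I. Loris, On reduced CKP equations, Inverse Problems 15 (1999),
1099--1109.

\bibitem{LW} I. Loris, R. Willox, Symmetry reductions of the BKP hierarchy,
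J. Math. Phys. 40 (1999), 1420--1431.

\bibitem{THCC} K. L. Tian, J. S. He, J. P. Cheng, Y. Cheng, Additional
symmetries of constrained CKP and BKP hierarchies, Sci. China Math. 54 (2011),
257--268; arXiv:1007.2701.

\bibitem{ST} H. F. Shen, M. H. Tu, On the constrained B-type
Kadomtsev--Petviashvili hierarchy: Hirota bilinear equations and Virasoro
symmetry, J. Math. Phys. 52 (2011), 032704.

\bibitem{TLYXC} K. L. Tian, S. Li, G. Yi, Y. Xu, J. P. Cheng, On the $c$-$k$
constrained KP and BKP hierarchies: the Fermionic pictures, solutions and
additional symmetries, arXiv:2402.17503.

\bibitem{SD} A. Sergyeyev, D. Demskoi, The Sasa--Satsuma (complex mKdV II) and
the complex sine-Gordon II equation revisited: recursion operators, nonlocal
symmetries, and more, arXiv:nlin/0512042.

\bibitem{ZS} V. E. Zakharov, A. B. Shabat, A scheme for integrating the
nonlinear equations of mathematical physics by the method of the inverse
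scattering problem. I, Funct. Anal. Appl. 8 (1974), 226--235.

\bibitem{BM} G. Blower, S. J. A. Malham, The algebraic structure of the
non-commutative nonlinear Schr\"odinger and modified Korteweg--de Vries
hierarchy, arXiv:2303.07324.

\bibitem{Taflin} E. Taflin, Analytic linearization of the Korteweg--de Vries
equation, Pacific J. Math. 108 (1983), 203--220.

\bibitem{SW} J. A. Sanders, J. P. Wang, On the integrability of homogeneous
scalar evolution equations, J. Differential Equations 147 (1998), 410--434.

\bibitem{CCW} D. Q. Chen, J. P. Cheng, S. Wang, The tau functions of the
constrained CKP hierarchy, arXiv:2605.17794.

\end{thebibliography}

\end{document}
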